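\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Products of Eisenstein series for Hecke groups]{Products of at most two Eisenstein series for Hecke triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The modular forms of level one are spanned by products of at most two Eisenstein series. We extend this theorem to the Hecke triangle groups $\Gamma_q$, all but three of which are non-arithmetic. Apart from at most finitely many pairs $(q,k)$, the products of at most two Eisenstein series span $M_k(\Gamma_q)$, and every product of three is a linear combination of products of two. For $k\leq 2q$ the spanning set is a basis. No other lattice with one cusp has the spanning property in all weights. In place of Hecke operators, the proof uses a functional equation for Eichler integrals on the real line.
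\end{abstract}

\maketitle

\section{Introduction}
For an integer $q\geq3$ put $\theta=\pi/q$ and $\lambda=2\cos\theta$. The Hecke group $\Gamma_q\subset\mathrm{SL}_2(\R)$ is generated by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$. It is the triangle group of type $(2,q,\infty)$, and $\Gamma_3=\mathrm{SL}_2(\Z)$. Writing $\Lambda$ for the set of bottom rows of its elements, its Eisenstein series are
\[
E_k(z)=\frac12\sum_{(c,d)\in\Lambda}\frac1{(cz+d)^k}\qquad(k\geq4\text{ even}).
\]
The space $M_k=\C E_k\oplus S_k$ of modular forms of weight $k$ for $\Gamma_q$ has dimension
\begin{equation}\label{eq:dim}
\dim M_k=\lfloor k/4\rfloor+1-\lceil k/(2q)\rceil
\end{equation}
(see \cite{H}). All weights in this paper are even. We study the subspace
\[
V_k:=\operatorname{span}_{\C}\{E_aE_{k-a}:4\leq a\leq k/2\}.
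\]

\begin{thm}\label{thm:main}
For all but finitely many pairs $(q,k)$ with $q\geq3$ and $k\geq8$ even, the following statements hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $k>2q$, then $M_k=V_k$.
\item If $k\leq2q$, then $E_k$ and the products $E_aE_{k-a}$ with $4\leq a\leq k/2$ form a basis of $M_k$.
\item Every product of three Eisenstein series of total weight $k$ lies in $V_k$.
\end{enumerate}
\end{thm}

Thus for large $q$ there is no exceptional weight, and one lower bound on the weight serves for all the remaining $q$. Outside the exceptional set there are exactly $\lceil k/(2q)\rceil-1$ independent linear relations among $E_k$ and the products. For large $q$ the first one expresses $E_{2q+2}$ as a sum of products, and is the counterpart of the relation $E_8=E_4^2$ for $q=3$.

For $q=3$ the theorem is classical and has no exceptions. It follows from Rankin's formula and the Eichler--Shimura theorem \cite{R,KZ}. Bachmann and van Ittersum \cite{BI} recently found an elementary proof, by reducing the Hecke operator $T_2$ modulo~$2$. Bases among the products were given in \cite{F,HST}, and Lam's theorem on the independence of periods \cite{L} (see also \cite{W}) implies that $E_k$ and any $\dim S_k$ of the products form a basis. For congruence subgroups, see \cite{BG,IK,T,DN,RX}.

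All these results concern arithmetic groups, and their proofs depend on Hecke operators. The group $\Gamma_q$ is arithmetic only for $q=3,4,6$. For other $q$ this tool is not available, and we know of no earlier spanning theorem. Our proof for large $k$ uses none of the results above. For the finitely many remaining weights we let $q\to\infty$ and use a theorem of Tasaka \cite{T} on $\Gamma_0(2)$.

A dimension count explains the choice of the Hecke groups.

\begin{prop}\label{prop:converse}
Let $\Gamma\subset\mathrm{SL}_2(\R)$ be a lattice with one cusp which contains $-1$. If the products of at most two Eisenstein series of weight at least $4$ span $M_k(\Gamma)$ for all $k\geq4$, then $\Gamma$ is conjugate to some $\Gamma_q$. If they span $M_k(\Gamma)$ for all large $k$, then $\Gamma$ is conjugate to some $\Gamma_q$ or is a triangle group of type $(3,4,\infty)$ or $(3,5,\infty)$.
\end{prop}

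\subsection*{A statement about Eichler integrals}
The set $\Lambda$ is stable under $(c,d)\mapsto(c,d+\lambda c)$ and under changing the sign of either entry. Let $\cC$ be the set of $(c,d)\in\Lambda$ with $c>0$, where $d$ is taken modulo $\lambda c$. For an odd $\lambda$-periodic function $g\in C^2(\R)$ define the odd function $\cT g$ by
\begin{equation}\label{eq:T}
(\cT g)''(x)=\sum_{(c,d)\in\cC}\frac1{c^3}\,g''\Bigl(\frac{x+d}c\Bigr),\qquad(\cT g)(0)=(\cT g)'(0)=0.
\end{equation}
Put $w=k-2$ and $\xi_n=2\pi n/\lambda$. To a cusp form $f=\sum_{n\geq1}a_ne^{i\xi_nz}\in S_k$ we attach
\[
b_n=a_n\xi_n^{1-k},\qquad g(x)=\sum_{n\geq1}b_n\sin(\xi_nx),\qquad G=\cT g.
\]
Up to a constant, $g$ is the odd part of the Eichler integral of $f$ on the real line. Since $a_n=O(n^{k/2})$, it is of class $C^2$ for $k\geq10$.

\begin{prop}\label{prop:fe}
For $k\geq10$, $f\in S_k$ and real $x\neq0$ we have
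\[
G(x)+x^wG(1/x)=-\frac{2^w}{\pi\,w!}\sum_{\substack{a+b=k\\a,b\geq4\text{ even}}}\langle f,E_aE_b\rangle\,x^{a-1},
\]
where $\langle f_1,f_2\rangle=\int_{\Gamma_q\backslash\mathbb H}f_1\overline{f_2}\,y^{k-2}\,dx\,dy$.
\end{prop}

All products $E_aE_b$ have constant term $1$. A linear form vanishing on $V_k$ therefore gives a cusp form for which all the Petersson products above are equal, and Theorem~\ref{thm:main} reduces in large weight to the following.

\begin{thm}\label{thm:eichler}
There is an absolute constant $k_0$ with the following property. Let $q\geq3$ and $k\geq k_0$, and suppose that $f\in S_k$ and $\mu\in\C$ satisfy
\begin{equation}\label{eq:fe}
G(x)+x^wG(1/x)=\mu R(x),\qquad R(x):=x^3+x^5+\dots+x^{w-3}=\frac{x^3-x^{w-1}}{1-x^2}.
\end{equation}
If $\mu=0$ or $k>2q$, then $f=0$.
\end{thm}

\subsection*{The idea of the proof}
Take $\mu=0$. By \eqref{eq:fe}, the function $G$ is very small on $[-1,1]$, except within a distance of about $1/k$ from the endpoints. On the other hand, after a few differentiations $\cT$ is the identity plus a contraction, so $G$ cannot be small on the whole period $[-\lambda/2,\lambda/2]$. For fixed $q$ and large $k$ this is a contradiction.

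The difficulty is uniformity in $q$, because $1-\lambda/2$ has size $q^{-2}$ and $g$ might concentrate near $\lambda/2$. To exclude this we approximate $g$ by a trigonometric polynomial and extend \eqref{eq:fe} to a thin complex strip. If $q\leq k^{2/3}$, we find that the frequencies of $g$ are too low for it to concentrate. If $q>k^{2/3}$, we find that $G$ is nearly odd about $\lambda/2$ up to a constant, which conflicts with \eqref{eq:fe}. The condition $k>2q$ makes the strip wide enough to contain $e^{2\pi i/w}$, and evaluating there controls~$\mu$.

Section~\ref{sec:T} contains the basic estimates for $\cT$ and the proof of Proposition~\ref{prop:fe}. The passage to the strip is made in Section~\ref{sec:strip}, and the remaining proofs are in Section~\ref{sec:proof}.

\section{The operator \texorpdfstring{$\cT$}{T}}\label{sec:T}
Let $z_0=e^{i\theta}$ be the elliptic point of order $q$, and put
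\[
\cC'=\cC\smallsetminus\{(1,0)\},\qquad\kappa_s=\sum_{(c,d)\in\cC'}c^{-s}.
\]
Let $\Lambda_\infty$ be the set of pairs of coprime integers of opposite parity, and define $E_k^\infty$ like $E_k$ with $\Lambda_\infty$ in place of $\Lambda$.

\begin{lem}\label{lem:geo}
\begin{enumerate}[label=\upshape(\roman*)]
\item We have $c\geq\sqrt2$ on $\cC'$, and for $X\geq1$ and $s>2$,
\[
\sum_{(c,d)\in\cC,\ c\geq X}c^{-s}\leq\frac{2s}{s-2}X^{2-s}.
\]
In particular, $\kappa_3\leq5$ and $\kappa_6\leq3/4$.
\item For $(c,d)\in\Lambda$, either $|cz_0-d|=1$ or $|cz_0-d|\geq\sqrt3$.
\item As $q\to\infty$ we have $E_k\to E_k^\infty$ pointwise. For large $q$ we have $\kappa_{29/10}\leq4/5$.
\end{enumerate}
\end{lem}
\begin{proof}
The images of the imaginary axis under $\Gamma_q$ tessellate the upper half-plane by ideal $q$-gons. This gives the standard analogue of the Stern--Brocot construction (cf.\ \cite{LL}). With $s_j=\sin(j\theta)/\sin\theta$, each element of $\Lambda$ in the first quadrant is obtained exactly once by starting from $(1,0),(0,1)$ and repeatedly inserting between two neighbours $v,v'$ the vectors
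\[
s_{j+1}v+s_jv'\qquad(1\leq j\leq q-2).
\]

(i) Every coefficient here is $1$ or at least $\sqrt2$. Hence the same holds for the absolute value of each nonzero entry of an element of $\Lambda$. A class with $c=1$ has a representative with $|d|\leq\lambda/2<1$, so it is $(1,0)$. As $\Gamma_q$ acts transitively on $\Lambda$, we also get $|\det(v,v')|\geq1$ for $v\neq\pm v'$ in $\Lambda$. The fractions $d/c$ with $c\leq X$ are thus $X^{-2}$-separated, so at most $2X^2$ classes have $c\leq X$. Partial summation gives the bound.

(ii) We have $s_{j+1}z_0-s_j=z_0^{j+1}$. So $cz_0-d$ is either a power of $z_0$ or of the form $\alpha z_0^j+\alpha'z_0^{j+1}$ with $\alpha,\alpha'\geq1$; the second form also covers the case $cd<0$. Its modulus is then at least $2\cos(\theta/2)\geq\sqrt3$.

(iii) A vector of bounded length arises from boundedly many insertions, each with $j$ or $q-j$ bounded. For fixed $j$ we have $s_j=s_{q-j}\to j$. In the limit one therefore inserts $(j+1)v+jv'$ and $jv+(j+1)v'$ for $j\geq1$, and this produces each element of $\Lambda_\infty$ in the first quadrant once. So $\Lambda$ converges to $\Lambda_\infty$ on bounded sets. By the determinant bound, $\Lambda$ has $O(X^2)$ elements of length at most $X$, uniformly in $q$. Hence $E_k\to E_k^\infty$.

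Likewise, by (i), $\kappa_s$ tends to the corresponding sum for $\Lambda_\infty$. There each integer $c\geq2$ occurs at most $c$ times, so for $s=29/10$ the limit is at most
\[
\sum_{c\geq2}c^{-19/10}\leq\int_{3/2}^\infty t^{-19/10}\,dt<0.78.\qedhere
\]
\end{proof}

The next proof expands Rankin's integral into periods between pairs of cusps, rather than into an Euler product. An expansion of this kind was used for congruence groups by Khuri-Makdisi and Raji \cite{KR}. For Eichler integrals as functions on the real line, see Zagier~\cite{Z}.

\begin{proof}[Proof of Proposition~\ref{prop:fe}]
For $(c,d)\in\cC$ choose $\gamma=\left(\begin{smallmatrix}d'&*\\c&-d\end{smallmatrix}\right)\in\Gamma_q$. Passing to $-\gamma^{-1}$ shows that $(c,d)\mapsto(c,d')$ is an involution of $\cC$. Consider the entire function
\[
D_{c,d}(s)=\frac1{\Gamma(s)}\int_0^\infty f\Bigl(\frac dc+iy\Bigr)y^{s-1}\,dy,
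\]
which equals $\sum_na_n\xi_n^{-s}e^{i\xi_nd/c}$ for large $\Re s$. The invariant function $|f|y^{k/2}$ is bounded and decays exponentially as $y\to\infty$, and $\Im\gamma(d/c+iy)=1/(c^2y)$. Hence $D_{c,d}(s)=O(\log2c)$, locally uniformly in $\Re s\geq k/2$.

Let $a+b=k$ with $4\leq a\leq b$. The Lipschitz formula gives
\[
E_a(z)=1+\frac{2\pi}\lambda\frac{i^a}{(a-1)!}\sum_{(c,d)\in\cC}c^{-a}\sum_{n\geq1}\xi_n^{a-1}e^{i\xi_n(z+d/c)}.
\]
Using the symmetry $d\mapsto-d$, we get for large $\Re s$
\[
\int_0^\infty\!\!\int_0^\lambda f\,\overline{E_a}\,y^{w+s}\,dx\,dy=\frac{\pi\,\Gamma(w+1+s)}{2^{w+s}}\frac{i^a}{(a-1)!}\sum_{(c,d)\in\cC}c^{-a}D_{c,d}(b+s).
\]
Both sides converge locally uniformly for $\Re s\geq0$, the left side because $|fE_a|y^{(k+a)/2}$ is bounded and decays exponentially. At $s=0$, unfolding $E_b$ yields
\begin{equation}\label{eq:rankin}
\langle f,E_aE_b\rangle=\frac{\pi\,w!}{2^w}\frac{i^a}{(a-1)!}\sum_{(c,d)\in\cC}c^{-a}D_{c,d}(b).
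\end{equation}

The Eichler integral
\[
\tilde f(z)=\sum_{n\geq1}b_ne^{i\xi_nz}=\frac{i^{-w-1}}{w!}\int_z^{i\infty}f(\tau)(\tau-z)^w\,d\tau
\]
extends continuously to $\R$, where it is periodic and of class $C^2$. Its transformation law under $\gamma$, at $z=(x+d)/c$, reads
\begin{equation}\label{eq:period}
\frac1c\tilde f\Bigl(\frac{x+d}c\Bigr)-\frac{x^w}c\tilde f\Bigl(\frac{-1/x+d'}c\Bigr)=\sum_{j=0}^w\frac{(ix)^j}{j!\,c^{j+1}}D_{c,d}(k-1-j).
\end{equation}
Let $F_{c,d}(x)$ be $c^{-1}\tilde f((x+d)/c)$ minus its Taylor polynomial of degree one at $x=0$. Letting $x\to0$ and $x\to\infty$ in \eqref{eq:period}, we see that $F_{c,d}(x)-x^wF_{c,d'}(-1/x)$ is the right side of \eqref{eq:period} without the terms $j=0,1,w-1,w$.

Since $F_{c,d}(x)=O(x^2/c^3)$, we can sum over $\cC$. The series of polynomials on the right then converges pointwise, and hence coefficientwise. The odd part of $\sum F_{c,d}$ is $iG$. So $G(x)+x^wG(1/x)$ is a linear combination of $x^3,x^5,\dots,x^{w-3}$, and \eqref{eq:rankin} identifies the coefficient of $x^{a-1}$ for $a\leq b$. The other coefficients follow because both sides of the proposition are invariant under $p(x)\mapsto x^wp(1/x)$.
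\end{proof}

\section{The functional equation in a strip}\label{sec:strip}
In this section and in the proof of Theorem~\ref{thm:eichler}, $k$ is sufficiently large, implied constants are absolute, and $o(\cdot)$ refers to $k\to\infty$ uniformly in $q$ and $f$. We take $f\neq0$ and normalize it by $\sup_\R|g|=1$, so that $|b_n|\leq2$.

Put $\eps=1/200$ and $\Delta=k^{\eps-1}$. Let $\nu=2$ if $k>2q$ and $\nu=1$ otherwise. We choose a cutoff $L$, an exponent $B$ and a width $\eta=2B/(3L)$ as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&L&B&\eta\\\hline
q\leq k^{2/3}&k^{7/4}&k^{19/20}&\frac23k^{-4/5}\\
q>k^{2/3}&k^{1+\eps}&\frac{11}2\nu k^\eps&\frac{11}3\nu k^{-1}
\end{array}
\]
In both cases $\log k=o(B)$, $B=o(k)$, $k\eta=o(B)$ and $\eta^2=o(\Delta)$.

We use the two-constants theorem in the following form. Let $\Psi$ be holomorphic on the closed disc of radius $r$ about $x\in\R$. If $|\Psi|\leq A$ on the real diameter and $|\Psi|\leq Ae^{A'}$ on the disc, with $A'\geq0$, then
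\begin{equation}\label{eq:two}
|\Psi(z)|\leq A\exp\Bigl(\frac{4A'|z-x|}{\pi r}\Bigr)\qquad(|z-x|\leq r).
\end{equation}
Indeed, in a half-disc the harmonic measure of the arc is at most $\frac4\pi\arctan(|z-x|/r)$.

\begin{lem}\label{lem:tail}
We have $\sum_{\xi_n>L}\xi_n^2|b_n|\leq e^{-B}$.
\end{lem}
\begin{proof}
Put $\Phi(z)=|f(z)|y^k/k!$, where $z=x+iy$. Comparison with an integral gives
\[
\Phi(z)\leq\frac{2y}{k!}\sum_{n\geq1}(\xi_ny)^{k-1}e^{-\xi_ny}\leq\frac{2(1+y)}k.
\]
The middle expression decreases for $y\geq k$, so $\Phi\leq3$ everywhere. In the other direction, the integral for $a_n$ at height $k/\xi_n$ and Stirling's formula give
\begin{equation}\label{eq:bn}
|b_n|\leq k\xi_n\sup_{x\in\R}\Phi(x+ik/\xi_n).
\end{equation}
Every $z$ is equivalent to a point $z'$ of the fundamental domain
\[
\cF=\{0\leq\Re z\leq\lambda,\ |z|\geq1,\ |z-\lambda|\geq1\}.
\]
Its height $y'$ satisfies $y'\geq y$ and $y'\geq y_0:=\sin\theta\geq2/q$, and
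\begin{equation}\label{eq:reduce}
\Phi(z)=(y/y')^{k/2}\,\Phi(z').
\end{equation}
Hence $|b_n|\leq3k\xi_n\bigl(kq/(2\xi_n)\bigr)^{k/2}$. If $q\leq k^{2/3}$, then $kq\leq L$ and the sum in the lemma is at most $k^{O(1)}2^{-k/2}\leq e^{-B}$.

Now let $q>k^{2/3}$, and put $y_1=k^{-\eps}$ and $t_1=6.2\,k^\eps$. By \eqref{eq:bn} it suffices to show
\begin{equation}\label{eq:goal}
\Phi(z)\leq k^{O(1)}y^5e^{-\nu t_1}
\end{equation}
for $y\leq y_1$. If $y'\geq1.01\,y_1$, this follows from \eqref{eq:reduce} and $\Phi\leq3$. By \eqref{eq:reduce} again, it remains to prove \eqref{eq:goal} for $z\in\cF$ with $y\leq1.01\,y_1$.

In the disc coordinate $\zeta=(z-z_0)/(z-\bar z_0)$, let $U(\zeta)=f(z)(z-\bar z_0)^k/k!$. The function $\zeta^{k/2}U(\zeta)$ is invariant under the stabilizer of $z_0$. It therefore equals $W(\zeta^q)$ with $W$ holomorphic in the unit disc. The order of $W$ at $0$ is an integer which is at least $k/(2q)$, hence at least $\nu$. For $\zeta=e^{(-t+i\psi)/q}$ with $t>0$ and $|\psi|\leq\pi$ we have
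\[
\frac{|z-z_0||z-\bar z_0|}{y^2}=\frac{4|\zeta||1-\zeta|^2}{(1-|\zeta|^2)^2}=\frac1{\cosh^2\frac t{2q}}\biggl(1+\frac{\sin^2\frac\psi{2q}}{\sinh^2\frac t{2q}}\biggr)\leq1+\frac{\psi^2}{t^2},
\]
so that $|W(e^{-t+i\psi})|\leq3(1+\psi^2/t^2)^{k/2}$. Thus $|W|\leq3$ on $[0,1)$, and $|W(Q)|\leq3e^k$ for $|Q|\leq e^{-\pi}$. Applying \eqref{eq:two} to $s\mapsto W(s^2)$ shows that $W(Q)\ll1$ for $|Q|\leq k^{-2}$. By the Schwarz lemma, $W(Q)\ll(k^2|Q|)^\nu$ on this disc.

Let $\rho=e^{-t_1/q}$. We obtain $U(\zeta)\ll k^4e^{-\nu t_1}\rho^{-k/2}$ on $|\zeta|=\rho$, and hence on $|\zeta|\leq\rho$. Since $y/|z-\bar z_0|\leq(1+|\zeta|)/2$ and $kt_1^2/q^2=o(1)$, this gives
\begin{equation}\label{eq:small}
\Phi(z)\ll k^4e^{-\nu t_1}\cosh^k\frac{t_1}{2q}\ll k^4e^{-\nu t_1}\qquad(|\zeta|\leq\rho).
\end{equation}

For $z\in\cF$ with $y\leq1.01\,y_1$ we have $|x-\lambda/2|\leq y^2$, and so
\[
t=-q\log|\zeta|=q\operatorname{artanh}\frac{2yy_0}{(x-\lambda/2)^2+y^2+y_0^2}\geq\frac{(2\pi-o(1))\,y}{y^4+y^2+y_0^2}\geq\frac2y.
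\]
This implies $t\geq t_1$. Indeed, for $y\leq y_1/4$ use the last bound, and otherwise use $y_0=o(y)$ and $2\pi/1.01>6.2$. So \eqref{eq:small} applies. If $q\leq k$, then $y\geq2/k$ and \eqref{eq:goal} follows. If $q>k$, then $U$ vanishes at $0$ to order at least $q-k/2\geq q/2$. The Schwarz lemma then improves \eqref{eq:small} by the factor $e^{-(t-t_1)/2}\leq(t_1/t)^5\leq(ky)^5$, and \eqref{eq:goal} follows again.
\end{proof}

We now replace $g$ and $G$ by the odd entire functions
\[
h(z)=\sum_{\xi_n\leq L}b_n\sin(\xi_nz),\qquad H=\cT h.
\]
Write $\|\cdot\|_y$ for the supremum over $|\Im z|\leq y$. By Lemma~\ref{lem:tail} we have $\frac12\leq\|h\|_0\leq2$ and $G(x)-H(x)\ll x^2e^{-B}$ on $\R$. Every derivative $p=h^{(j)}$, $j\geq0$, satisfies
\begin{equation}\label{eq:bern}
\|p\|_y\ll\|p'\|_y\leq L\|p\|_y,\qquad\|p\|_{y+y'}\leq e^{Ly'}\|p\|_y\qquad(y,y'\geq0).
\end{equation}
The first inequality holds because $p$ has mean zero on horizontal lines, and the other two are Bernstein's inequalities. For $j\geq2$, the definition \eqref{eq:T} gives
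\begin{equation}\label{eq:Hh}
H^{(j)}(z)=h^{(j)}(z)+\sum_{(c,d)\in\cC'}\frac1{c^{j+1}}\,h^{(j)}\Bigl(\frac{z+d}c\Bigr).
\end{equation}
So $\|H^{(j)}\|_y\leq6\|h^{(j)}\|_y$ for $j\geq2$, and $H(z)\ll L^2\|h\|_{|\Im z|}$ for $|z|\leq2$. As $h$ is odd and has period $\lambda<2$, we also get
\begin{equation}\label{eq:contract}
(1-\kappa_{j+1})\|h^{(j)}\|_y\leq\sup\{|H^{(j)}(z)|:0\leq\Re z\leq1,\ |\Im z|\leq y\}.
\end{equation}
Finally, $L\eta=o(k)$ and \eqref{eq:bern} imply
\begin{equation}\label{eq:invert}
|z|^w\,\|h\|_{y/|z|^2}\leq|z|^{w/2}\,\|h\|_y\qquad(0.96\leq|z|\leq1,\ 0\leq y\leq2\eta).
\end{equation}

We call a quantity \emph{negligible} if it is $O_m(k^{-m}\|h\|_\eta)$ for every $m$. We write $\simeq$ for equality up to a negligible quantity, and put $P(z)=z^3/(1-z^2)$.

\begin{lem}\label{lem:strip}
Suppose that \eqref{eq:fe} holds. Then $\mu\ll L^2$, and for $|\Im z|\leq\eta$ we have
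\begin{align}
H(z)+z^wH(1/z)&\simeq\mu R(z)&&(0.96\leq\Re z\leq1),\label{eq:near}\\
H^{(j)}(z)&\simeq\mu P^{(j)}(z)&&(|\Re z|\leq1-\Delta,\ 0\leq j\leq6).\label{eq:far}
\end{align}
\end{lem}
\begin{proof}
We have $G(x)\ll L^2x^2$ on $\R$, so \eqref{eq:fe} at $x=1$ bounds $\mu$.

Let $\Psi(z)=H(z)+z^wH(1/z)-\mu R(z)$, and consider the disc of radius $r=1000\,\eta$ about $x\in[0.96,1]$. On this disc $|z|^w\leq e^{o(B)}$ and $|\Im(1/z)|\leq1.09\,r$. So $|\Psi|\leq e^{1.09Lr+o(B)}$ on the disc, while $|\Psi|\leq e^{-B+o(B)}$ on its real diameter by \eqref{eq:fe}. For $|y|\leq1.01\,\eta$, the estimate \eqref{eq:two} gives
\[
\log|\Psi(x+iy)|\leq-B+\frac{4.04}\pi\Bigl(\frac B{1000}+1.09\cdot\frac{2B}3\Bigr)+o(B)\leq-\frac B{20}.
\]
This proves \eqref{eq:near}, even for $|\Im z|\leq\eta+1/L$.

On $[-0.97,0.97]$, equation \eqref{eq:fe} gives $H-\mu P\ll e^{-B}+L^2\,0.97^k\ll e^{-B}$. The same use of \eqref{eq:two} shows that $H\simeq\mu P$ for $|\Re z|\leq0.96$ and $|\Im z|\leq\eta+1/L$. If $0.96\leq\Re z\leq1-\Delta/2$ and $|\Im z|\leq\eta+1/L$, then $|z|^2\leq1-\Delta/2$. Hence $\mu(R-P)$ is negligible there, and so is $z^wH(1/z)$ by \eqref{eq:invert} and \eqref{eq:bern}. So $H\simeq\mu P$ holds there as well. Oddness and Cauchy's estimate on discs of radius $1/L$ now give \eqref{eq:far}.
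\end{proof}

\section{Proof of Theorems \ref{thm:eichler} and \ref{thm:main}}\label{sec:proof}
To prove Theorem~\ref{thm:eichler} we assume that $f\neq0$, keep the notation of Section~\ref{sec:strip}, and contradict \eqref{eq:contract}.

\begin{proof}[Proof of Theorem~\ref{thm:eichler} for $q\leq k^{2/3}$]
We first show that $\|h\|_\eta\leq k^{O(1)}$. Since $c\geq\sqrt2$ on $\cC'$, integrating \eqref{eq:Hh} twice gives
\[
H(z)-h(z)\ll L^2\|h\|_{4\eta/5}\qquad(|z|\leq2,\ |\Im z|\leq1.09\,\eta).
\]
Choose $z$ with $0\leq\Re z\leq\lambda/2$, $|\Im z|\leq\eta$ and $|h(z)|=\|h\|_\eta$. If $\Re z\geq0.96$, then $|z|^2\leq1-\sin^2\theta+\eta^2\leq1-k^{-4/3}$. By \eqref{eq:near} and \eqref{eq:invert} we have, up to a negligible term,
\[
\|h\|_\eta\leq|z^wh(1/z)|+k^{O(1)}\|h\|_{4\eta/5}\leq(1-k^{-4/3})\|h\|_\eta+k^{O(1)}\|h\|_{4\eta/5}.
\]
Hence $\|h\|_\eta\leq k^{O(1)}\|h\|_{4\eta/5}$. If $\Re z\leq0.96$, the same inequality follows from \eqref{eq:far} with $j=0$. The three lines theorem gives $\|h\|_{4\eta/5}\leq\|h\|_0^{1/5}\|h\|_\eta^{4/5}$, and so $\|h\|_\eta\leq k^{O(1)}$.

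It follows that $|b_n|\leq k^{O(1)}e^{-\xi_n\eta}$ for $\xi_n\leq L$. On the real line, the terms of $h$ with $\xi_n>k^{5/6}$ are therefore negligible, together with their first six derivatives. Put $N=\|h^{(5)}\|_0\gg1$. Bernstein's inequality for the remaining terms gives
\[
\|H^{(6)}\|_0\leq6\|h^{(6)}\|_0\ll k^{5/6}N.
\]
Now \eqref{eq:far} with $j=6$ at $z=1-\Delta$ shows that $|\mu|\Delta^{-7}\ll k^{5/6}N$. Then \eqref{eq:far} with $j=5$ gives $H^{(5)}\ll k^{5/6}\Delta N$ on $[0,1-\Delta]$, and the mean value theorem extends this bound to $[0,1]$. As $\kappa_6\leq3/4$, we get $N\ll k^{5/6}\Delta N=o(N)$ from \eqref{eq:contract}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eichler} for $q>k^{2/3}$]
Here $\theta^2\ll k^{-4/3}$, and $\kappa_3\leq\kappa_{29/10}\leq4/5$ by Lemma~\ref{lem:geo}(iii). Put $N=\|h''\|_\eta\gg\|h\|_\eta$. From \eqref{eq:far} at $z=1-\Delta$, first with $j=2$ and then with $j=1$, we get
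\begin{equation}\label{eq:mu}
\mu\ll\Delta^3N,\qquad H'(1-\Delta)\ll\Delta N.
\end{equation}

Let $\delta(z)$ be the distance from $\Re z$ to $\lambda/2+\lambda\Z$. Take $(c,d)\in\cC'$ with $c\leq k^{1/4}$, and let $|x|\leq\lambda/2$. For a suitable representative $d$ we have
\[
c\,\delta\Bigl(\frac{x+d}c\Bigr)=|x-\beta|,\qquad\beta=\Re(cz_0-d).
\]
Since $\Im(cz_0-d)\leq c\theta=o(1)$, Lemma~\ref{lem:geo}(ii) shows that $1-c^2\theta^2\leq|\beta|\leq1$ or $|\beta|\geq3/2$. This has two consequences. First,
\begin{equation}\label{eq:delta}
c\,\delta\Bigl(\frac{x+d}c\Bigr)\geq\delta(x)-c^2\theta^2\geq\delta(x)-(c-1)\Delta.
\end{equation}
Second, the point $x_{c,d}=(\lambda/2+d)/c$ satisfies
\begin{equation}\label{eq:gap}
\delta(x_{c,d})\leq c\theta^2\qquad\text{or}\qquad\delta(x_{c,d})\geq\frac1{2c}.
\end{equation}
The classes with $c>k^{1/4}$ contribute $O(k^{-1/4}N)$ to \eqref{eq:Hh} for $j=2$, by Lemma~\ref{lem:geo}(i).

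\smallskip
\emph{Step 1: $h''$ is concentrated near $\lambda/2+\lambda\Z$.} Put $\omega(z)=(1+\delta(z)/\Delta)^{-1/10}$, so that $k^{-1/10}\leq\omega\leq1$. We claim that
\begin{equation}\label{eq:conc}
h''(z)\ll N\omega(z)\qquad(|\Im z|\leq\eta).
\end{equation}
Let $A$ be the supremum of $|h''|/\omega$ on this strip. By periodicity it suffices to consider $|\Re z|\leq\lambda/2$. There $H''(z)\ll N\omega(z)$: this is clear if $\delta(z)\leq\Delta$, and otherwise it follows from \eqref{eq:far}, \eqref{eq:mu} and $P''(z)\ll\delta(z)^{-3}$. By \eqref{eq:delta} we have $\omega((z+d)/c)\leq c^{1/10}\omega(z)$ for $c\leq k^{1/4}$. So \eqref{eq:Hh} gives $A\leq\kappa_{29/10}A+O(N)$, which proves \eqref{eq:conc}.

\smallskip
\emph{Step 2: a second symmetry of $H$.} Let
\[
\Omega=\{|\Re z-1|\leq2\Delta,\ |\Im z|\leq\eta\},\qquad\cE=k^{-1/20}\Delta^2N,
\]
and put $J(z)=H(z)+H(\lambda-z)$. Note that $\lambda/2\in\Omega$. For $z=\lambda/2+u\in\Omega$ we have
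\[
J''(z)=\sum_{(c,d)\in\cC}\frac1{c^3}\Bigl(h''\bigl(x_{c,d}+\tfrac uc\bigr)+h''\bigl(x_{c,d}-\tfrac uc\bigr)\Bigr).
\]
The function $h''$ is odd about each point of $\lambda/2+\lambda\Z$, so the bracket vanishes for $(c,d)=(1,0)$. Let $1<c\leq k^{1/4}$. In the first case of \eqref{eq:gap}, the same oddness and \eqref{eq:bern} bound the bracket by $2c\theta^2LN$. In the second case, \eqref{eq:conc} bounds it by $O((c\Delta)^{1/10}N)$. Both bounds are $O(k^{-1/20}N)$, and hence $J''\ll k^{-1/20}N$ on $\Omega$. Since $J'(\lambda/2)=0$, we obtain $J=C_0+O(\cE)$ on $\Omega$, where $C_0=J(\lambda/2)$.

For $z\in\Omega$ we have
\[
\frac1z-(\lambda-z)=\frac{(z-1)^2}z+2-\lambda\ll k^{-4/3}=o(1/L).
\]
Within distance $1/L$ of $\Omega$ we have $H''\ll N$ by \eqref{eq:bern}, and so $H'\ll\Delta N$ by \eqref{eq:mu}. Therefore
\begin{equation}\label{eq:second}
H(z)+H(1/z)=C_0+O(\cE)\qquad(z\in\Omega).
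\end{equation}

\smallskip
\emph{Step 3: $\mu$ and $C_0$ are small.} Let $z\in\Omega$ with $\Re z\leq1$. Then $z^w\ll1$ and $R(z)\ll k$. Eliminating $H(1/z)$ from \eqref{eq:near} and \eqref{eq:second} gives
\begin{equation}\label{eq:elim}
(1-z^w)H(z)=\mu R(z)-C_0z^w+O(\cE).
\end{equation}
At $z=1$ this reads $C_0=\frac12(w-4)\mu+O(\cE)$. If $k>2q$, then $\eta=22/(3k)>2\pi/w$, so we may also take $z=e^{2\pi i/w}$. At this point $R(z)=-z-z^{-1}$, whence $C_0\ll|\mu|+\cE$. Comparing the two estimates gives $k\mu\ll\cE$. If $k\leq2q$, then $\mu=0$ by assumption. So in both cases
\begin{equation}\label{eq:consts}
k|\mu|+|C_0|\ll\cE.
\end{equation}

\smallskip
\emph{Step 4: $H''$ is small.} Put $\sigma=k^{-1-2\eps}$. If $z\in\Omega$ and $\Re z\leq1-\sigma$, then $|z|^2\leq1-\sigma$, and so $|1-z^w|\gg k^{-2\eps}$. By \eqref{eq:elim} and \eqref{eq:consts} we get $H(z)\ll k^{2\eps}\cE$ for such $z$. For $1-\Delta\leq\Re z\leq1$ and $|\Im z|\leq\eta$, the bound $\|H'''\|_\eta\ll LN$ now gives
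\[
H''(z)=\frac{H(z-\sigma)-2H(z-2\sigma)+H(z-3\sigma)}{\sigma^2}+O(\sigma LN)\ll\bigl(k^{8\eps-1/20}+k^{-\eps}\bigr)N,
\]
which is $o(N)$. For $0\leq\Re z\leq1-\Delta$ and $|\Im z|\leq\eta$ we also have $H''(z)=o(N)$, by \eqref{eq:far} and because $|\mu|\Delta^{-3}\ll k^{-1/20}N$ by \eqref{eq:consts}. So \eqref{eq:contract} with $j=2$ and $y=\eta$ gives $N/5\leq o(N)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $k\geq k_0$, and let $\ell$ be a linear form on $M_k$ which vanishes on $V_k$. As $E_k$ is orthogonal to $S_k$, there is $f\in S_k$ with
\[
\overline{\ell(\phi)}=\langle f,\phi\rangle+\overline{\ell(E_k)\,\phi(i\infty)}\qquad(\phi\in M_k).
\]
Then $\langle f,E_aE_{k-a}\rangle=-\overline{\ell(E_k)}$ for all $a$. By Proposition~\ref{prop:fe}, equation \eqref{eq:fe} holds with $\mu$ a nonzero constant times $\overline{\ell(E_k)}$. If $k>2q$ or $\ell(E_k)=0$, then Theorem~\ref{thm:eichler} gives $f=0$, hence $\ell(E_k)=0$ and $\ell=0$. This proves (i). It also shows that the $\lfloor k/4\rfloor$ forms in (ii) span $M_k$, and by \eqref{eq:dim} they are a basis.

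Next fix $k<k_0$. The function $E_k^\infty(2\tau-1)$ is the Eisenstein series of $\Gamma_0(2)$ attached to the cusp $i\infty$. Tasaka \cite[Theorem~3]{T} proved that this series, together with the products of two such series of weights $a$ and $k-a$ for $4\leq a\leq k/2$, forms a basis of the sum of $S_k(\Gamma_0(2))$ and the line it spans. In particular, $E_k^\infty$ and the $E_a^\infty E_{k-a}^\infty$ are linearly independent, so their values at suitable $\lfloor k/4\rfloor$ points have nonzero determinant. By Lemma~\ref{lem:geo}(iii), the corresponding determinant for $\Gamma_q$ is nonzero for all large $q$. For large $q$ we also have $k\leq2q$, so (ii) holds by \eqref{eq:dim}. This leaves only finitely many pairs $(q,k)$.

Statement (iii) follows from (i) if $k>2q$, so let $k\leq2q$ and assume (ii). For a nonzero modular form $\phi$ of weight $l>0$ put $m(\phi)=(\operatorname{ord}_{z_0}\phi+l/2)/q$. This is the order at $0$ of the function $W$ formed from $\phi$ as in the proof of Lemma~\ref{lem:tail}, so it is a positive integer. It is additive in products, and the valence formula gives $m(\phi)\leq l/4$. The forms in $M_k$ with $m\geq2$, together with $0$, thus form a subspace of dimension at most $\lfloor k/4\rfloor-1$. This subspace contains $V_k$ and all triple products. By (ii) it equals $V_k$.
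\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $\Gamma$ have genus $\gamma$ and elliptic points of orders $e_1,\dots,e_r$. For even $k\geq4$,
\[
\dim M_k(\Gamma)=(k-1)(\gamma-1)+\frac k2+\sum_{i=1}^r\Bigl\lfloor\frac k2\Bigl(1-\frac1{e_i}\Bigr)\Bigr\rfloor,
\]
while there are $\lfloor k/4\rfloor$ products of at most two Eisenstein series. Spanning in weight $4$ requires $3\gamma-1+r=1$, so $\gamma=0$ and $r=2$. Spanning in weight $6$ then requires $e_1=2$ or $e_2=2$. A triangle group is determined up to conjugacy by its type, and the first claim follows.

For $k$ divisible by $4e_1\cdots e_r$ the dimension is $\chi k/2+1-\gamma$, where $\chi=2\gamma-1+\sum_i(1-1/e_i)>0$. If this is at most $k/4$ for all large such $k$, then $\gamma=0$ and $\chi<1/2$. So $r=2$ and $1/e_1+1/e_2>1/2$. Besides the groups in the statement, this leaves the type $(3,3,\infty)$. That group is conjugate to the subgroup of index $2$ in $\mathrm{SL}_2(\Z)$, which has the same Eisenstein series as $\mathrm{SL}_2(\Z)$ but more modular forms in large weight.
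\end{proof}

\begin{rk}
We expect that Theorem~\ref{thm:main} has no exceptions, but we have not proved this. We have not computed $k_0$, and the estimates above would make it far too large for the remaining pairs to be checked one by one. We also leave open whether the products span in large weight for the types $(3,4,\infty)$ and $(3,5,\infty)$. When these groups are normalized so that the smallest positive lower left entry is $1$, their cusps have width greater than $2$. The interval $[-1,1]$ then contains no full period, and the argument for \eqref{eq:contract} does not apply.
\end{rk}

\end{document}
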